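\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Automatic complementation and uniform approximation]{Automatic complementation in spaces of nontrivial type and the uniform approximation property}
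\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every separable superreflexive Banach space is complemented in a separable superreflexive space $X$ with the following property: if $X$ embeds into a quotient of a space $Z$ of nontrivial type, then $X$ is isomorphic to a complemented subspace of an ultrapower of $Z$. That $\ell_2$ has this property is a theorem of Figiel, Tomczak-Jaegermann and Pisier.

It follows that Zippin's embedding theorem has no local version: there is a uniformly convex space which embeds into no space of nontrivial type with the uniform approximation property. Both results come from a theorem which turns the factorization of one operator $\ell_1\to c_0$ through a subspace of $Z$ into the factorization of a prescribed identity operator through an ultrapower of $Z$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

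\section{Introduction}

By the theorem of W. Davis, T. Figiel, W.B. Johnson and A. Pe{\l}czy\'nski \cite{DFJP}, a weakly compact operator can always be written as a composition of two operators with a reflexive space in the middle. Much later work asks how good this middle space can be, and whether one space can serve a whole family of operators. The answers depend on whether one asks for a factorization through a \emph{subspace} of a space $Z$ or through $Z$ \emph{itself}. For identity operators, this is the difference between embedding a space into $Z$ and embedding it as a complemented subspace.

We recall some of what is known. In 1988, M. Zippin proved that every separable reflexive space embeds into a reflexive space with a basis \cite{Zippin}. The embedding cannot be complemented in general, since the approximation property passes to complemented subspaces. K. Beanland and D. Freeman \cite{BF}, and then L. Antunes, K. Beanland and B.M. Braga \cite{ABB}, found large families of weakly compact operators which factor through a single reflexive space with a basis. Recently, A. Acuaviva and P. Acuaviva showed that each weakly compact operator into a space with a basis factors through a reflexive space with a basis \cite{AA}. As pointed out in \cite{ABB}, the two kinds of uniform factorization really differ. Every analytic family of weakly compact operators factors through subspaces of one separable reflexive space, while by a theorem of W.B. Johnson and A. Szankowski no separable space factors all compact operators \cite{JS}.

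This paper studies the same issues in the local theory, where reflexivity is replaced by superreflexivity and a space is considered together with its ultrapowers. Two questions arise. Is there still a gap between embedding and complemented embedding? And can a superreflexive space always be enlarged to one with good local approximation properties?

The model for a result closing the gap is the theorem of T. Figiel and N. Tomczak-Jaegermann \cite{FT} and G. Pisier \cite{Pisier82}: an infinite dimensional space of nontrivial type contains uniformly complemented copies of $\ell_2^n$. In other words, $\ell_2$ is complemented in an ultrapower of every space of nontrivial type in which it is finitely representable. Our first result says that such spaces are abundant.

\begin{theorem}\label{ThmMain}
Every separable superreflexive Banach space is isomorphic to a complemented subspace of a separable superreflexive space $X$ with the following property. If $Z$ has nontrivial type and $X$ is crudely finitely representable in a quotient of $Z$, then $X$ is isomorphic to a complemented subspace of an ultrapower of $Z$.
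\end{theorem}

This answers the second question negatively. A space $Z$ has the \emph{uniform approximation property} (UAP) if there are $\lambda\geq1$ and $k:\N\to\N$ so that, for each $n$-dimensional $E\subset Z$, some operator on $Z$ of norm at most $\lambda$ and rank at most $k(n)$ is the identity on $E$. A. Pe{\l}czy\'nski and H. Rosenthal introduced this property and proved it for $L_p$ and $C(K)$ \cite{PR}, and J. Lindenstrauss and L. Tzafriri proved it for reflexive Orlicz spaces \cite{LT76}. A superreflexive space has the UAP exactly when all its ultrapowers have the approximation property \cite{Heinrich}. So the local form of Zippin's theorem would say that every superreflexive space embeds into a superreflexive space with the UAP. The classical superreflexive spaces without the approximation property are no obstacle to this, as they lie inside $\ell_p$ \cite{Davie}.

\begin{theorem}\label{ThmUAP}
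\begin{enumerate}
\item There is a uniformly convex space with an unconditional finite dimensional decomposition which is not crudely finitely representable in a quotient of any space of nontrivial type with the UAP.
\item There is an operator $\ell_1\to c_0$ which factors through a uniformly convex space, but does not factor through a subspace of any space of nontrivial type with the UAP.
\end{enumerate}
\end{theorem}

The type assumption cannot be dropped from either theorem, as $Z=C[0,1]$ shows. The UAP plays no special role here. Theorem \ref{ThmMain} immediately rules out every embedding theorem of this kind.

\begin{corollary}\label{CorClasses}
Let $\cP$ be a class of spaces of nontrivial type which is closed under isomorphisms, ultrapowers and complemented subspaces. If every separable superreflexive space embeds into a quotient of a member of $\cP$, then every separable superreflexive space belongs to $\cP$.
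\end{corollary}

To describe the space in Theorem \ref{ThmMain}, we use a version of Clarkson's inequality. For $a,b\geq0$ and $\lambda>0$, write $M_\lambda(a,b)=((a^\lambda+b^\lambda)/2)^{1/\lambda}$.

\begin{definition}\label{DefClarkson}
For vectors $x,y$ in a normed space $X$, let
\[\|(x,y)\|_+=M_{12}(\|x+y\|,\|x-y\|),\qquad \|(x,y)\|_-=M_{12/11}(\|x\|,\|y\|).\]
The \emph{Clarkson constant} $\cl(X)$ is the least $\gamma$ so that $\|(x,y)\|_+\leq\gamma\|(x,y)\|_-$ for all $x,y\in X$. We let $\cC_\gamma$ be the class of Banach spaces $X$ with $\cl(X)\leq\gamma$.
\end{definition}

The exponent $12$ is chosen to suit the proof. A space is superreflexive if and only if it is isomorphic to a member of $\cC_\gamma$ for some $\gamma<2$. In the next two theorems, $\gamma_0<2$ is an absolute constant. The first one says that a space of nontrivial type cannot be locally universal for $\cC_\gamma$ without being complementably so.

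\begin{theorem}\label{ThmUniversal}
Let $\gamma_0<\gamma<2$ and let $Z$ have nontrivial type. The following are equivalent.
\begin{enumerate}
\item For some $C$, each finite dimensional $E\in\cC_\gamma$ is $C$-isomorphic to a subspace of a quotient of $Z$.
\item For some $C$, each finite dimensional $E\in\cC_\gamma$ is $C$-isomorphic to a $C$-complemented subspace of $Z$.
\item Each separable $Y\in\cC_\gamma$ is isomorphic to a complemented subspace of an ultrapower of $Z$.
\end{enumerate}
\end{theorem}

All these statements are deduced from the following factorization theorem.

\begin{theorem}\label{ThmOperator}
Let $\gamma_0<\gamma<2$ and let $Y\in\cC_\gamma$ be separable. There is an operator $U:\ell_1\to c_0$ so that
\begin{enumerate}
\item $U$ factors through a separable member of $\cC_\gamma$, and
\item if $U$ factors through a subspace of a space $Z$ of nontrivial type, then $\mathrm{Id}_Y$ factors through an ultrapower of $Z$.
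\end{enumerate}
More precisely, in (2) there are an ultrafilter $\cV$ and operators $\Phi:Y\to Z_\cV$ and $\Psi:Y^*\to(Z^*)_\cV$ with $\langle\Psi m,\Phi y\rangle=m(y)$ for all $y\in Y$ and $m\in Y^*$.
\end{theorem}

The closest earlier results that we know of are the following. G. Pisier found uniformly convex spaces which embed into no Banach lattice of finite cotype \cite{Pisier78}, and a superreflexive space whose sphere does not embed uniformly into Hilbert space was constructed in \cite{Sphere}. Those obstructions are properties inherited by subspaces, which the UAP is not. A. Szankowski showed that some reflexive Schatten classes fail the UAP \cite{Sz}, a statement about these spaces rather than about the spaces containing them. S. Szarek and N. Tomczak-Jaegermann built spaces all of whose large subspaces or quotients contain a prescribed complemented subspace \cite{ST}. Here we force a complemented subspace into \emph{superspaces}.

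The idea of the proof is to place many copies of $Y$ in a space, together with many functionals, so that averaging Hahn--Banach extensions of these functionals gives an almost linear extension operator on one of the copies. The second differences of the average are Walsh coefficients, and nontrivial type makes them exponentially small. This use of the Fourier estimate of J. Bourgain \cite{Bourgain}, summed along many small steps, is borrowed from V. Lafforgue \cite{Lafforgue}. The copy is selected by the clean partite lemma of Ramsey theory \cite{BNRR,RR}. The first order terms, on the other hand, carry random signs. This allows us to fit the whole structure inside a superreflexive space, namely a twisted sum in the sense of \cite{ELP,KP} whose kernel is an interpolation space.

Section \ref{SecTwisted} contains the results on twisted sums. In Section \ref{SecLinear} we build an operator $T^Y$ with the averaging property, and in Section \ref{SecFactor} we factor it through a member of $\cC_\gamma$. The theorems above are proved in Section \ref{SecProofs}, and Section \ref{SecQuestions} lists some questions.

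\section{Preliminaries}

All spaces are real, and $B_X$ is the closed unit ball of $X$. We write $X\hookrightarrow F$ if the Banach space $X$ is a linear subspace of the Banach space $F$ and the inclusion is bounded. The symbol $\E$ denotes the uniform average over a finite set. The letter $C$ denotes constants which may change from line to line and may depend on the spaces and on $\gamma$, but not on the vectors or on the integers $k$ and $n$.

\subsection{Ultrapowers and type}

We refer to \cite{Heinrich} for ultrapowers, and we fix a nonprincipal ultrafilter $\cU$ on $\N$. We regard $(Z^*)_\cU$ as a subspace of $(Z_\cU)^*$, and we use that an ultrapower of an ultrapower of $Z$ is an ultrapower of $Z$. A space has \emph{nontrivial type} if it has Rademacher type $p$ for some $p>1$ or, equivalently, if it does not contain the spaces $\ell_1^n$ uniformly. This property passes to ultrapowers and to duals \cite{Giesy}.

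Let $G_n=\{0,1\}^n$ and $H_{ab}=(-1)^{a\cdot b}$ for $a,b\in G_n$. For $f:G_n\to Z$, put $\hat f(a)=\E_bH_{ab}f(b)$, and let $h_n(Z)$ be the norm of $f\mapsto\hat f$ on $L_2(G_n;Z)$, where $G_n$ carries the uniform probability. The next lemma is known \cite{Bourgain,Lafforgue}, and we recall its short proof.

\begin{lemma}\label{LemWalsh}
If $Z$ has nontrivial type, then $h_n(Z)\to0$ exponentially fast.
\end{lemma}

\begin{proof}
We have $h_n\leq1$, and $h_{n+m}\leq h_nh_m$ by Fubini's theorem. So it is enough to find one $n$ with $h_n<1$. If $h_n=1$, there are $f:G_n\to Z_\cU$ and $g:G_n\to(Z_\cU)^*$ of $L_2$-norm one with $\E_{a,b}H_{ab}\langle g(a),f(b)\rangle=1$. Equality then holds in $1\leq\E\|g\|\,\E\|f\|\leq1$. Hence all values of $f$ and $g$ have norm one, and $\langle g(a),f(b)\rangle=H_{ab}$ for all $a,b$. The values of $f$ at the $n$ unit vectors of $G_n$ therefore span $\ell_1^n$ isometrically. This is impossible for large $n$.
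\end{proof}

\subsection{The Clarkson constant}

The number $\cl(X)$ is the norm of the symmetric matrix $(x,y)\mapsto(x+y,x-y)$ acting from $L_{12/11}(X)$ to $L_{12}(X)$ on two points. As these exponents are conjugate, $\cl(X^*)=\cl(X)$. The class $\cC_\gamma$ is also closed under subspaces and quotients and, by Minkowski's inequality, under $\ell_p$-sums for $12/11\leq p\leq12$.

If $\|(x,y)\|_-=1$, then $\|(x,y)\|_+\leq\|x\|+\|y\|\leq2$, and equality throughout forces $\|x\|=\|y\|=1$ and $\|x\pm y\|=2$. By compactness in $\R^4$, there is an absolute constant $\gamma_1\in[1,2)$ so that
\begin{equation}\label{EqGammaOne}
\|(x,y)\|_-=1,\ \|(x,y)\|_+\geq\gamma_1\ \Longrightarrow\ 2\|x\|,\,2\|y\|,\,\|x\pm y\|\in[3/2,5/2].
\end{equation}
The same argument shows that $\cl(X)<2$ if and only if $X$ is uniformly non-square. By the theorems of R.C. James \cite{James} and P. Enflo \cite{Enflo}, $X$ is superreflexive if and only if it has an equivalent norm with $\cl(X)<2$.

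We will need to know when Minkowski's inequality is almost an equality. For a nonzero summable family $p\geq0$, write $\bar p=p/\|p\|_1$.

\begin{lemma}\label{LemMinkowski}
Let $\lambda\in\{9/11,9\}$. Let $p,q$ be finitely supported nonnegative families whose sums lie in $[1/2,4]$ and have ratio in $[1/3,3]$, and put $r_i=M_\lambda(p_i,q_i)$. If
\[\big|\,\|r\|_1-M_\lambda(\|p\|_1,\|q\|_1)\big|\leq\sigma,\]
then $\bar p$, $\bar q$ and $\bar r$ are within $C\sqrt\sigma$ of each other in $\ell_1$.
\end{lemma}

\begin{proof}
The function $f(\theta)=M_\lambda(\theta,1-\theta)$ is positive and continuous on $[0,1]$, and $f''$ has a constant nonzero sign on $(0,1)$. So, for $\theta_0\in[1/4,3/4]$ and $\theta\in[0,1]$, the remainder $f(\theta)-f(\theta_0)-f'(\theta_0)(\theta-\theta_0)$ has constant sign and modulus at least $(\theta-\theta_0)^2/C$. Also, $|f(\theta)-f(\theta_0)|\leq C|\theta-\theta_0|$.

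Write $\omega=p+q$, $p_i=\theta_i\omega_i$ and $\theta_0=\|p\|_1/\|\omega\|_1$. Since $\sum_i\omega_i(\theta_i-\theta_0)=0$, the hypothesis gives $\sum_i\omega_i(\theta_i-\theta_0)^2\leq C\sigma$. Hence $\sum_i\omega_i|\theta_i-\theta_0|\leq C\sqrt\sigma$. Thus $p$, $q$ and $r$ are within $C\sqrt\sigma$ of $\theta_0\omega$, $(1-\theta_0)\omega$ and $f(\theta_0)\omega$, respectively. We conclude with the elementary estimate
\begin{equation}\label{EqNormalize}
\|\bar a-\bar b\|_1\leq2\|a-b\|_1/\|b\|_1.\qedhere
\end{equation}
\end{proof}

\subsection{Interpolation}

Let $S\hookrightarrow F$. For $u\in F$ and $n\geq0$, put
\[|u|_n=\inf_{s\in S}\big(2^{-6n}\|s\|_S+2^{n/6}\|u-s\|_F\big).\]
Let $K(S)$ be the space of all $u\in F$ for which $(\sum_n|u|_n^2)^{1/2}$ is finite, with this norm. It is a weighted form of the space in \cite{DFJP}. Up to an equivalent norm, it is the real interpolation space $(S,F)_{36/37,2}$, and $S\hookrightarrow K(S)\hookrightarrow F$. B. Beauzamy proved that $(A_0,A_1)_{\theta,2}$, $0<\theta<1$, is superreflexive as soon as one of $A_0,A_1$ is (\cite{Beauzamy}; see also \cite[Section 2.g]{LT}). So $K(S)$ is superreflexive if $S$ is.

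\begin{lemma}\label{LemInterpolation}
If $u\in C(k^5B_S+k^{-1/4}B_F)$ for all $k\in\N$, then $\|u\|_{K(S)}\leq C'\|u\|_F^{1/3}$, where $C'$ depends only on $C$.
\end{lemma}

\begin{proof}
We have $|u|_n\leq2^{n/6}\|u\|_F$ and, taking $k=2^n$, also $|u|_n\leq2C2^{-n/12}$. Use the first bound when $2^n\leq\|u\|_F^{-4}$ and the second one otherwise.
\end{proof}

\subsection{Configurations}

An \emph{$n$-configuration} is a finite set $\Lambda$ whose points are labelled by elements of $G_n$, together with a nonempty family of subsets called \emph{lines}. We require that each line $L$ contains exactly one point $L(b)$ with each label $b$, and that two distinct lines meet in at most one point. An \emph{embedding} $e:\Lambda\to\Omega$ is a label preserving injection which maps lines onto lines, and so that each line of $\Omega$ containing two points of $e(\Lambda)$ is the image of a line of $\Lambda$. A composition of embeddings is an embedding.

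The following is a case of the clean partite lemma of V. Bhat, J. Ne\v{s}et\v{r}il, C. Reiher and V. R\"odl \cite{BNRR} (see also \cite[Section 3]{RR}). We include their argument, in the form that we need.

\begin{lemma}\label{LemRamsey}
For each $n$-configuration $\Lambda$ and $r\in\N$, there are an $n$-configuration $\Omega$ and finitely many embeddings $e_\alpha:\Lambda\to\Omega$ so that
\begin{enumerate}
\item[(a)] for each coloring of the lines of $\Omega$ with $r$ colors, there is $\alpha$ so that all lines in $e_\alpha(\Lambda)$ have the same color, and
\item[(b)] if $\alpha\neq\beta$, then $e_\alpha(\Lambda)\cap e_\beta(\Lambda)$ is a line or has at most one point.
\end{enumerate}
\end{lemma}

\begin{proof}
We first arrange (a) alone. Take as points the $N$-tuples of points of $\Lambda$ with a common label. For each word $(L^1,\dots,L^N)$ of lines of $\Lambda$, take the line $\{(L^1(b),\dots,L^N(b)):b\in G_n\}$. This is a configuration. Given a nonempty $J\subset\{1,\dots,N\}$ and lines $(L^k)_{k\notin J}$, send a point $p$ with label $b$ to the tuple which equals $p$ on $J$ and $L^k(b)$ at $k\notin J$. This map is an embedding, since two points lie on at most one line. For large $N$, the Hales--Jewett theorem \cite{HJ} says that these embeddings satisfy (a).

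Let $Q$ and $(f_\beta)$ be the configuration and embeddings just obtained, and list the lines of $Q$ as $L^{(1)},\dots,L^{(t)}$. We build configurations $\Pi_0,\dots,\Pi_t$. Each has a family of embeddings of $\Lambda$ satisfying (b), and a label preserving map $\rho$ into $Q$. The map $\rho$ sends lines onto lines, and its composition with each embedding of the family is some $f_\beta$. Let $\Pi_0$ be a disjoint union of copies of $\Lambda$, one for each $\beta$, with $\rho=f_\beta$ on the copy indexed by $\beta$.

Given $\Pi_{i-1}$, let $A=\rho^{-1}(L^{(i)})$, with the lines which $\rho$ maps onto $L^{(i)}$. If there are none, put $\Pi_i=\Pi_{i-1}$. Otherwise, apply the first paragraph to $A$, obtaining $A'$ and embeddings $g:A\to A'$. For each $g$, glue a copy of $\Pi_{i-1}$ to $A'$ along $g$, keeping the copies disjoint outside $A'$. The result is $\Pi_i$. Its lines are those of $A'$ and of the copies, its embeddings of $\Lambda$ are those of the copies, and $\rho$ maps $A'$ to $L^{(i)}$.

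Each line of $\Pi_{i-1}$ is contained in $A$ or meets it in at most one point, as one sees by applying $\rho$. It follows that $\Pi_i$ is a configuration in which each copy of $\Pi_{i-1}$ is embedded. Since the $f_\beta$ are embeddings, each of the given images of $\Lambda$ in $\Pi_{i-1}$ meets $A$ in a line or in at most one point. Images in different copies meet only inside $A'$, so (b) holds in $\Pi_i$.

Put $\Omega=\Pi_t$ and color its lines. There is a copy of $\Pi_{t-1}$ in which all lines over $L^{(t)}$ have one color. Continuing downwards, we find a copy of $\Pi_0$ in which the color of a line depends only on its image in $Q$. Now (a) for $Q$ gives (a) for $\Omega$.
\end{proof}

\section{Twisted sums with a prescribed Clarkson constant}\label{SecTwisted}

Let $P$ be a normed space and $F$ a Banach space. A map $R:P\to F$ is \emph{bounded homogeneous} if $R(\lambda x)=\lambda Rx$ and $\|Rx\|\leq C\|x\|$ for all $\lambda\in\R$ and $x\in P$. Its \emph{defect} is
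\[\Delta(x,y)=R(x+y)-Rx-Ry.\]
The next lemma is a form of the three space theorem of \cite{ELP} in which the constant does not get worse. It applies when the defect is controlled by the slack in Clarkson's inequality for $P$.

\begin{lemma}\label{LemRenorm}
Let $K\hookrightarrow F$ and $\gamma>\cl(K)$. Let $R:P\to F$ be bounded homogeneous, with defect in $K$, and suppose that
\begin{equation}\label{EqSlack}
\|\Delta(x,\pm y)\|_K^{12}\leq C\big(\gamma^{12}-\|(x,y)\|_+^{12}\big)\quad\text{whenever }\|(x,y)\|_-=1.
\end{equation}
Then there is $X\hookrightarrow F$ with $\cl(X)\leq\gamma$ in which $R(B_P)$ and $B_K$ are bounded.
\end{lemma}

\begin{proof}
Choose $C_1$ so that $(\cl(K)a+d)^{12}\leq\gamma^{12}a^{12}+C_1d^{12}$ for all $a,d\geq0$. Put $\eps=1/(CC_1)$, with $C$ from \eqref{EqSlack}. On the linear space of all $(x,u)\in P\times F$ with $u-Rx\in K$, define
\[N(x,u)=\big(\|x\|^{12}+\eps\|u-Rx\|_K^{12}\big)^{1/12}.\]
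Define $N_+$ and $N_-$ as in Definition \ref{DefClarkson}, with $N$ in place of the norm.

Let $\xi=(x,Rx+v)$, $\eta=(y,Ry+w)$ and $d=\max\|\Delta(x,\pm y)\|_K$. By homogeneity, \eqref{EqSlack} gives $d^{12}\leq C(\gamma^{12}\|(x,y)\|_-^{12}-\|(x,y)\|_+^{12})$. Therefore
\begin{align*}
N_+(\xi,\eta)^{12}&\leq\|(x,y)\|_+^{12}+\eps\big(\|(v,w)\|_++d\big)^{12}\\
&\leq\|(x,y)\|_+^{12}+\eps C_1d^{12}+\eps\gamma^{12}\|(v,w)\|_-^{12}\\
&\leq\gamma^{12}\big(\|(x,y)\|_-^{12}+\eps\|(v,w)\|_-^{12}\big)\leq\gamma^{12}N_-(\xi,\eta)^{12}.
\end{align*}
The last step is the superadditivity of $M_{1/11}$.

The set $D=\{u:N(x,u)\leq1\text{ for some }x\}$ is symmetric and bounded in $F$. So the gauge of its convex hull is a norm on its span $X_0$, and $\|u\|_{X_0}\leq N(x,u)$. We have just shown that $\|(au,a'u')\|_+\leq\gamma M_{12/11}(a,a')$ in $X_0$ for all $u,u'\in D$ and $a,a'\geq0$. The left side is convex in $u$ and in $u'$, so this extends to the convex hull of $D$. Hence $\cl(X_0)\leq\gamma$. Let $X$ be the image in $F$ of the completion of $X_0$, with the quotient norm. Since $N(x,Rx)=\|x\|$ and $N(0,v)=\eps^{1/12}\|v\|_K$, this space has the required properties.
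\end{proof}

For a set $I$ and a Banach space $Y$, let $P(I,Y)$ be the space of finitely supported families $x=(x_i)_{i\in I}$ in $Y$ with the $\ell_{4/3}$-norm. We write $\|x\|_\infty=\max_i\|x_i\|$, and $x_J$ for the restriction of $x$ to $J\subset I$.

\begin{definition}
Let $S\hookrightarrow F$, and let $T:P(I,Y)\to F$ be linear and possibly unbounded. A bounded homogeneous map $R:P(I,Y)\to F$ \emph{follows $T$ modulo $S$} if
\[Rx-Tx_J\in C(k^5B_S+k^{-1/4}B_F)\]
whenever $k\in\N$, $\|x\|\leq1$, $|J|\leq k$ and $\|x-x_J\|_\infty\leq k^{-3/4}$.
\end{definition}

\begin{lemma}\label{LemFollows}
If $R$ follows $T$ modulo $S$, then its defect takes values in $K(S)$, and
\[\|\Delta(x,y)\|_{K(S)}\leq C\|\Delta(x,y)\|_F^{1/3}\quad\text{whenever }\|x\|+\|y\|\leq2.\]
\end{lemma}

\begin{proof}
By scaling, assume $\|x\|+\|y\|\leq1$. Given $k$, let $J$ consist of (at most) $k$ indices where $\|x_i\|+\|y_i\|$ is largest. Outside $J$ this sum is at most $k^{-3/4}$. So the definition applies to $x$, $y$ and $x+y$ with the same $J$. As $T$ is linear, $\Delta(x,y)\in3C(k^5B_S+k^{-1/4}B_F)$. Now use Lemma \ref{LemInterpolation}.
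\end{proof}

\begin{proposition}\label{PropSparse}
Let $(f_i)_{i\in I}$ be a family in $F=c_0(W)$. Suppose that
\[\sum_{i\in J}x_if_i\in C\big(k^3B_{\ell_2(W)}+k^{1/2}B_F\big)\]
whenever $k\in\N$, $|J|\leq k$ and $|x_i|\leq1$. Then there is a superreflexive $S\hookrightarrow F$ whose unit ball contains $B_{\ell_2(W)}$ and every $f_i$.
\end{proposition}

\begin{proof}
Let $P=P(I,\R)$ and $Tx=\sum_ix_if_i$. Given a unit vector $x\in P$, order its coordinates by nonincreasing modulus. For $l\geq0$, let $x^l$ be its restriction to the coordinates in positions $2^l,\dots,2^{l+1}-1$. Then $\|x^l\|_\infty\leq2^{-3l/4}$, so we can write
\[Tx^l=s_l+r_l,\qquad\|s_l\|_2\leq C2^{3l},\qquad\|r_l\|_F\leq C2^{-l/4}.\]
Take $r_l=0$ if $x^l=0$, and take $r_0=f_i$ if $x$ is the $i$-th basis vector. Make these choices for one unit vector on each line through the origin, put $Rx=\sum_lr_l$, and extend by homogeneity. Then $R$ is bounded homogeneous, and every $f_i$ lies in $R(B_P)$.

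Let $\|x\|\leq1$, $|J|\leq k$ and $\|x-x_J\|_\infty\leq k^{-3/4}$. Pick $n$ with $2^n\leq k<2^{n+1}$, and let $x'=\sum_{l<n}x^l$. Up to a scalar of modulus at most one, $Rx-Tx'$ has the form $\sum_{l\geq n}r_l-\sum_{l<n}s_l$. The vector $x'-x_J$ has at most $2k$ nonzero coordinates, each of modulus at most $3k^{-3/4}$. Hence both $Rx-Tx'$ and $T(x'-x_J)$ lie in $C(k^3B_{\ell_2(W)}+k^{-1/4}B_F)$. So $R$ follows $T$ modulo $\ell_2(W)$.

Renorm $K=K(\ell_2(W))$ so that $\cl(K)<2$, and pick $\gamma<2$ larger than both $\cl(K)$ and $\cl(P)$. When $\|(x,y)\|_-=1$, the left side of \eqref{EqSlack} is bounded by Lemma \ref{LemFollows}, and $\gamma^{12}-\|(x,y)\|_+^{12}$ is bounded away from zero. Apply Lemma \ref{LemRenorm} and rescale the norm.
\end{proof}

\section{An operator which makes averages linear}\label{SecLinear}

We start with a random signing of the negative entries of the Walsh matrix.

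\begin{lemma}\label{LemSigns}
For each $n\in\N$ there is a matrix $(\xi_{ab})_{a,b\in G_n}$, with $\xi_{ab}=0$ if $H_{ab}=1$ and $\xi_{ab}=\pm1$ if $H_{ab}=-1$, so that
\[\Big(\sum_ax_a\xi_{ab}\Big)_b\in4\sqrt n\,\big(k^{3/2}B_{\ell_1}+k^{1/2}B_{\ell_\infty}\big)\]
whenever $x\in[-1,1]^{G_n}$ has at most $k$ nonzero coordinates.
\end{lemma}

\begin{proof}
Choose the signs independently and uniformly. If $x,y\in\{0,\pm1\}^{G_n}$ each have at most $k$ nonzero coordinates, Hoeffding's inequality shows that
\[\Big|\sum_{a,b}x_a\xi_{ab}y_b\Big|\leq4\sqrt n\,k^{3/2}\]
fails with probability at most $2e^{-8nk}$. There are at most $(2^{n+1}+1)^{2k}\leq e^{4nk}$ such pairs, and $\sum_k2e^{-4nk}<1$. So some choice of signs satisfies all these inequalities. By convexity they also hold for $x$ as in the statement. Thus the $k$ largest coordinates of $(\sum_ax_a\xi_{ab})_b$ have $\ell_1$-norm at most $4\sqrt n\,k^{3/2}$, and the remaining ones have modulus at most $4\sqrt n\,k^{1/2}$.
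\end{proof}

Fix these matrices. Let $W$ be the disjoint union, over all $n\geq1$, of one copy of each finite $n$-configuration up to isomorphism. This is a countable set, and from now on $F=c_0(W)$. If $L\subset W$ is a line of an $n$-configuration and $a\in G_n$, let $\xi_{L,a}\in F$ take the value $\xi_{ab}/\sqrt n$ at $L(b)$ and vanish outside $L$.

\begin{lemma}\label{LemS}
There is a superreflexive $S\hookrightarrow F$ whose unit ball contains $B_{\ell_2(W)}$ and all the functions $1_L$ and $\xi_{L,a}$.
\end{lemma}

\begin{proof}
Consider a combination of at most $k$ of these functions with coefficients in $[-1,1]$, and suppose that $k_L$ of them belong to the line $L$. By Lemma \ref{LemSigns}, those $k_L$ terms add up to $g_L+h_L$, where both functions are supported on $L$, $\|g_L\|_1\leq4k_L^{3/2}$ and $\|h_L\|_\infty\leq5k_L^{1/2}$. At most $k^2$ points lie on two of the lines involved. At these points $|\sum_Lh_L|\leq5k$, and elsewhere $|\sum_Lh_L|\leq5k^{1/2}$. So the combination lies in $9k^3B_{\ell_1(W)}+5k^{1/2}B_F$, and Proposition \ref{PropSparse} applies.
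\end{proof}

Fix such an $S$, give $K=K(S)$ an equivalent norm with $\cl(K)<2$, and put
\[\gamma_0=\max\{\gamma_1,\cl(K)\}.\]
None of these objects depends on the space $Y$ below.

\begin{construction}\label{Construction}
Let $Y$ be a separable reflexive space. Choose a countable dense $\Q$-linear subspace $V\subset Y^*$, and enumerate $V\cap B_{Y^*}$ as $(m_i)_i$. For $n\in\N$, let
\[D_n=\Big\{m_i+\frac{j}{2n}(m_k-m_i):i,k\leq n,\ 0\leq j\leq2n\Big\}\subset B_{Y^*}.\]
A \emph{step} is a pair $(v,u)$ with $v,v\pm u\in D_n$ and $\|u\|\leq1/n$. A \emph{pattern} is a tuple $\pi=(v,u,a,\eps)$, where $(v,u)$ is a step, $a\in G_n$ and $\eps=\pm1$.

Take a finite field $\F$ so large that we can identify $G_n$ with a subset of $\F$ and assign distinct elements $t_\pi\in\F$ to the patterns. Let $\Lambda_n=G_n\times D_n\times\F$, labelled by the first coordinate, with the lines
\[L_{\pi,s}=\{(b,\ v+\eps\xi_{ab}u,\ s+t_\pi b):b\in G_n\},\qquad\pi=(v,u,a,\eps),\ s\in\F.\]
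The third coordinate ensures that lines with different indices meet in at most one point. So $\Lambda_n$ is an $n$-configuration.

Apply Lemma \ref{LemRamsey} to $\Lambda_n$ with $r=(2^n+1)^{2^n}$. We obtain a configuration $\Omega_n$, which we identify with its copy in $W$, and embeddings $(e_\alpha)_{\alpha\in I_n}$. Let $I$ be the disjoint union of the sets $I_n$. For $\alpha\in I_n$, put $W_\alpha=e_\alpha(\Lambda_n)$ and define a contraction $T_\alpha:Y\to F$ by
\[(T_\alpha y)(e_\alpha(b,v,s))=v(y),\qquad T_\alpha y=0\ \text{ outside }W_\alpha.\]
Finally, define $T^Y:\ell_1(I;Y)\to F$ by $T^Yx=\sum_\alpha T_\alpha x_\alpha$.
\end{construction}

We record three properties of this construction.
\begin{enumerate}
\item[(W1)] If $\alpha\neq\beta$, then $W_\alpha\cap W_\beta$ is a line or has at most one point.
\item[(W2)] Each line of $W$ is contained in $W_\alpha$ or meets it in at most one point.
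\item[(W3)] If $L\subset W_\alpha$ is a line and $y\in B_Y$, then $1_L\cdot T_\alpha y\in2B_S$.
\end{enumerate}
The first two come from Lemma \ref{LemRamsey}. For the third, $L=e_\alpha(L_{\pi,s})$ for some $\pi=(v,u,a,\eps)$ and $s$, and then $1_L\cdot T_\alpha y=v(y)1_L+\eps\sqrt n\,u(y)\xi_{L,a}$.

The following is the reason for Construction \ref{Construction}. No linear structure is assumed on the family $(z_w)$.

\begin{proposition}\label{PropLinear}
Let $Y$ be separable and reflexive, let $Z$ have nontrivial type, and let $(z_w)_{w\in W}$ be a bounded family in $Z$. Then there are indices $\alpha_n\in I_n$ and a bounded linear operator $\Phi:Y^*\to Z_\cU$ with the following property. If $y\in Y$ and $(z_n^*)_n$ is a bounded sequence in $Z^*$ with
\[z_n^*(z_w)=(T_{\alpha_n}y)(w)\quad\text{for all }n\in\N\text{ and }w\in W,\]
then $\langle(z_n^*)_\cU,\Phi m\rangle=m(y)$ for all $m\in Y^*$.
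\end{proposition}

\begin{proof}
By scaling, assume $\|z_w\|\leq1$. Fix $n$. For a line $L$ of $\Omega_n$ and $a\in G_n$, put $\hat z_L(a)=\E_bH_{ab}z_{L(b)}$. Color $L$ by the function $a\mapsto\|\hat z_L(a)\|$, rounded up to multiples of $2^{-n}$. By the choice of $r$, there is $\alpha=\alpha_n\in I_n$ so that all lines in $W_\alpha$ have the same color $\theta$. Thus
\begin{equation}\label{EqColor}
\|\hat z_L(a)\|\leq\theta(a)\ \text{ for all lines }L\subset W_\alpha,\qquad\E_a\theta(a)\leq h_n(Z)+2^{-n}.
\end{equation}
For $v\in D_n$, define vectors in $B_Z$ by
\[\Phi_{n,b}(v)=\E_{s\in\F}\,z_{e_\alpha(b,v,s)},\qquad\Phi_n(v)=\E_b\Phi_{n,b}(v).\]

\begin{claim}\label{ClaimStep}
For each step $(v,u)$,
\[\|\Phi_n(v+u)+\Phi_n(v-u)-2\Phi_n(v)\|\leq\delta_n:=4\big(h_n(Z)+2^{1-n}\big).\]
\end{claim}

\begin{proof}
Average $\hat z_L(a)$ over all $a$, $\eps$ and $s$, where $L=e_\alpha(L_{(v,u,a,\eps),s})$. By \eqref{EqColor}, the average has norm at most $h_n(Z)+2^{-n}$. Since $s+t_\pi b$ runs through $\F$ when $s$ does, the average equals
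\[\E_b\,\E_{a,\eps}H_{ab}\Phi_{n,b}(v+\eps\xi_{ab}u).\]
If $b\neq0$, then $H_{ab}=1$ for exactly half of the indices $a$. For those $a$ we have $\xi_{ab}=0$, and for the others $\eps\xi_{ab}$ is a uniform sign. So the inner average is
\[\tfrac12\Phi_{n,b}(v)-\tfrac14\Phi_{n,b}(v+u)-\tfrac14\Phi_{n,b}(v-u).\]
If $b=0$, the inner average is $\Phi_{n,0}(v)$, which differs from this expression by a vector of norm at most one. The index $b=0$ has weight $2^{-n}$, and the claim follows.
\end{proof}

Let $m,m'\in\{m_1,\dots,m_n\}$ and $u=(m'-m)/2n$. Apply Claim \ref{ClaimStep} to the steps $(m+ju,u)$ for $0<j<2n$, and add the second differences with weights $\min\{j,2n-j\}$. These weights have sum $n^2$, so
\[\Big\|\Phi_n(m)+\Phi_n(m')-2\Phi_n\Big(\frac{m+m'}2\Big)\Big\|\leq n^2\delta_n.\]
By Lemma \ref{LemWalsh}, $n^2\delta_n\to0$.

Each $m\in V\cap B_{Y^*}$ belongs to $D_n$ for all large $n$. So we may define
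\[\Phi m=(\Phi_n(m)-\Phi_n(0))_\cU\in Z_\cU.\]
This map is bounded, preserves midpoints and vanishes at $0$. The formula $\Phi m=2^k\Phi(2^{-k}m)$ extends it to an additive map on $V$ which is bounded on the unit ball. Hence it extends to a bounded linear operator on $Y^*$.

If $y$ and $(z_n^*)$ are as in the statement, then $z_n^*(\Phi_n(v))=v(y)$ for all $v\in D_n$. This gives $\langle(z_n^*)_\cU,\Phi m\rangle=m(y)$ on $V\cap B_{Y^*}$, and so on $Y^*$.
\end{proof}

\section{Factoring $T^Y$ without increasing the Clarkson constant}\label{SecFactor}

\begin{proposition}\label{PropFactor}
Let $\gamma_0<\gamma<2$ and let $Y\in\cC_\gamma$ be separable. Then $T^Y$ factors through a separable member of $\cC_\gamma$.
\end{proposition}

\begin{proof}
Let $P=P(I,Y)$ and $Tx=\sum_\alpha T_\alpha x_\alpha$ for $x\in P$. We replace this sum by a weighted mean. For a finitely supported $\phi:I\to[0,\infty)$, define a linear map $R_\phi:P\to F$ by
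\[(R_\phi x)(w)=\frac{\sum_{\alpha:\,w\in W_\alpha}\phi_\alpha\,(T_\alpha x_\alpha)(w)}{\sum_{\alpha:\,w\in W_\alpha}\phi_\alpha},\]
where $0/0=0$. Multiplying $\phi$ by a positive number does not change $R_\phi$. Let $|x|^2=(\|x_\alpha\|^2)_\alpha$ and
\[Rx=R_{|x|^2}x.\]
Then $R$ is homogeneous, $\|Rx\|_F\leq\|x\|$, and $Rx=T_\alpha x_\alpha$ if $x$ is supported at $\alpha$. We will check \eqref{EqSlack} for this map and the space $K=K(S)$.

\begin{claim}\label{ClaimWeights}
For all $x$ and $\phi$, we have $\|Rx-R_\phi x\|_F\leq2\big\||x|^2-\phi\big\|_1^{1/2}$.
\end{claim}

\begin{proof}
Let $\delta=\||x|^2-\phi\|_1$, fix $w$, and put $\Sigma=\sum_{\alpha:\,w\in W_\alpha}\|x_\alpha\|^2$. The numbers being averaged at $w$ have modulus at most $\Sigma^{1/2}$. This settles the case $\Sigma\leq\delta$. If $\Sigma>\delta$, both denominators are positive, and by \eqref{EqNormalize} the two normalized weights differ by at most $2\delta/\Sigma$ in $\ell_1$. So the two means differ by at most $2\delta/\Sigma^{1/2}\leq2\delta^{1/2}$.
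\end{proof}

\begin{claim}\label{ClaimFollows}
The map $R$ follows $T$ modulo $S$.
\end{claim}

\begin{proof}
Let $\|x\|\leq1$, $|J|\leq k$ and $\|x-x_J\|_\infty\leq k^{-3/4}$. We may assume that $x_\alpha\neq0$ for $\alpha\in J$. With $\phi=|x_J|^2$ we have $R_\phi x=Rx_J$ and
\[\big\||x|^2-\phi\big\|_1=\sum_{\alpha\notin J}\|x_\alpha\|^2\leq(k^{-3/4})^{2/3}=k^{-1/2}.\]
So $\|Rx-Rx_J\|_F\leq2k^{-1/4}$ by Claim \ref{ClaimWeights}. It remains to show that $g=Rx_J-Tx_J$ lies in $Ck^5B_S$.

Let $\cL$ be the set of lines of the form $W_\alpha\cap W_\beta$ with distinct $\alpha,\beta\in J$, so $|\cL|\leq k^2$. List the sets $W_\alpha$, $\alpha\in J$, together with the lines in $\cL$. Let $W_0$ consist of the points $w$ for which $\{w\}$ is the intersection of two sets on this list. Then $|W_0|\leq4k^4$.

Let $w\notin W_0$. If $w$ is on no line of $\cL$, then by (W1) it lies in $W_\alpha$ for at most one $\alpha\in J$, and so $g(w)=0$. Otherwise $w$ is on exactly one line $L\in\cL$. By (W2), for $\alpha\in J$ we then have $w\in W_\alpha$ if and only if $L\subset W_\alpha$. So the weights used at $w$ depend only on $L$. It follows that $g$ agrees outside $W_0$ with a function
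\[h=\sum_{L\in\cL}\ \sum_{\alpha\in J:\,L\subset W_\alpha}\lambda_{L,\alpha}\,1_L\cdot T_\alpha x_\alpha,\qquad|\lambda_{L,\alpha}|\leq1.\]
By (W3), $h\in2k^3B_S$. The function $g-h$ is supported on $W_0$ and bounded by $k+k^3$, so $\|g-h\|_2\leq4k^5$. Hence $g\in6k^5B_S$.
\end{proof}

The next claim is where we use that $Y\in\cC_\gamma$. A pair which is nearly extremal for Clarkson's inequality in $P$ has nearly proportional weights, and $R$ is linear when the weights are proportional.

\begin{claim}\label{ClaimExtremal}
If $\|(x,y)\|_-=1$ and $\sigma=\gamma-\|(x,y)\|_+$, then $\sigma\geq0$ and $\|\Delta(x,\pm y)\|_F\leq C\sigma^{1/4}$.
\end{claim}

\begin{proof}
Let $p_\alpha$, $q_\alpha$, $p'_\alpha$ and $q'_\alpha$ be the $4/3$-powers of the norms of $x_\alpha$, $y_\alpha$, $x_\alpha+y_\alpha$ and $x_\alpha-y_\alpha$. Put $r_\alpha=M_{9/11}(p_\alpha,q_\alpha)$ and $r'_\alpha=M_9(p'_\alpha,q'_\alpha)$. Since $Y\in\cC_\gamma$, we have $r'_\alpha\leq\gamma^{4/3}r_\alpha$ for each $\alpha$. As $M_9$ is subadditive and $M_{9/11}$ is superadditive,
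\begin{align*}
(\gamma-\sigma)^{4/3}=M_9(\|p'\|_1,\|q'\|_1)&\leq\|r'\|_1\leq\gamma^{4/3}\|r\|_1\\
&\leq\gamma^{4/3}M_{9/11}(\|p\|_1,\|q\|_1)=\gamma^{4/3}.
\end{align*}
So $\sigma\geq0$, and each of these three inequalities loses at most $2\sigma$.

If $\|(x,y)\|_+<\gamma_1$, then $\sigma>\gamma-\gamma_1>0$, and the claim holds because $\|\Delta(x,\pm y)\|_F\leq4$. Otherwise, \eqref{EqGammaOne} allows us to apply Lemma \ref{LemMinkowski} to both $(p,q)$ and $(p',q')$. Moreover, $\|\gamma^{4/3}r-r'\|_1\leq2\sigma$, so $\|\bar r-\bar r'\|_1\leq C\sigma$ by \eqref{EqNormalize}. Hence $\bar p$, $\bar q$, $\bar p'$ and $\bar q'$ are within $C\sqrt\sigma$ of each other in $\ell_1$.

Let $\phi_\alpha=(\bar p_\alpha)^{3/2}$. The function $t\mapsto t^{3/2}$ is Lipschitz on $[0,1]$, so
\[\big\||z|^2-\|z\|^2\phi\big\|_1\leq C\sqrt\sigma\quad\text{for }z\in\{x,y,x+y,x-y\}.\]
By Claim \ref{ClaimWeights}, $\|Rz-R_\phi z\|_F\leq C\sigma^{1/4}$ for these four vectors. Since $R_\phi$ is linear, the claim follows.
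\end{proof}

Let $\|(x,y)\|_-=1$. Lemma \ref{LemFollows} and Claims \ref{ClaimFollows} and \ref{ClaimExtremal} give
\[\|\Delta(x,\pm y)\|_K^{12}\leq C\|\Delta(x,\pm y)\|_F^4\leq C\sigma\leq C\big(\gamma^{12}-\|(x,y)\|_+^{12}\big),\]
where the last step uses $\gamma\geq1$. As $\gamma>\cl(K)$, Lemma \ref{LemRenorm} provides $X\hookrightarrow F$ in $\cC_\gamma$ in which $R(B_P)$ is bounded. In particular, the maps $T_\alpha:Y\to X$ are uniformly bounded. So $T^Y$ is a bounded operator into $X$, and it factors through the closure of its range in $X$, which is separable.
\end{proof}

\section{From subspaces of a space to the space itself}\label{SecProofs}

We now prove the results stated in the introduction. Proposition \ref{PropLinear} is used twice: once to make a choice of functionals linear, and once to do the same for a choice of vectors.

\begin{proof}[Proof of Theorem \ref{ThmOperator}]
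The space $Y^*$ is a separable member of $\cC_\gamma$. By Proposition \ref{PropFactor}, $T^{Y^*}=B_1A_1$, where $A_1$ maps into a separable $X_1\in\cC_\gamma$ and $B_1:X_1\to F$. Let $Y_1=X_1^*$, which is again a separable member of $\cC_\gamma$. Let $q$ be a quotient map from $\ell_1$ onto the domain of $T^{Y_1}$, and put
\[U=T^{Y_1}q:\ell_1\to F\equiv c_0.\]
Proposition \ref{PropFactor} gives (1).

Suppose that $U=BA$, where $A:\ell_1\to Z_0$, $B:Z_0\to F$, and $Z_0$ is a subspace of a space $Z$ of nontrivial type. For $w\in W$, let $z_w^*\in Z^*$ be a Hahn--Banach extension of $z\mapsto(Bz)(w)$. Apply Proposition \ref{PropLinear} to the space $Y_1$ and the family $(z_w^*)$ in $Z^*$. We obtain indices $\alpha_n$ and an operator $\Phi_1:X_1\to(Z^*)_\cU$.

Let $f\in Y_1$. Since $q$ is a quotient map, there are $z_n\in Z_0$ with $\|z_n\|\leq2\|A\|\|f\|$ and $Bz_n=T^{Y_1}_{\alpha_n}f$. Put $\zeta(f)=(z_n)_\cU\in Z_\cU$. The map $\zeta$ need not be linear. Viewing each $z_n$ as a functional on $Z^*$, we get from Proposition \ref{PropLinear} that
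\begin{equation}\label{EqZeta}
\langle\Phi_1x,\zeta(f)\rangle=f(x)\quad\text{for all }x\in X_1\text{ and }f\in Y_1.
\end{equation}

Define $f_w\in Y_1$ by $f_w(x)=(B_1x)(w)$. Apply Proposition \ref{PropLinear} again, now to the space $Y^*$ and the bounded family $(\zeta(f_w))_w$ in $Z_\cU$. We obtain indices $\beta_n$ and an operator $\Phi:Y\to(Z_\cU)_\cU$. Let $\iota_n$ be the inclusion of $Y^*$ as the summand with index $\beta_n$ in the domain of $T^{Y^*}$, and put
\[\Psi_n=\Phi_1A_1\iota_n:Y^*\to(Z^*)_\cU.\]
These operators are uniformly bounded, and \eqref{EqZeta} gives
\[\langle\Psi_nm,\zeta(f_w)\rangle=f_w(A_1\iota_nm)=(T^{Y^*}_{\beta_n}m)(w)\quad\text{for all }m\in Y^*.\]
Hence $\Psi m=(\Psi_nm)_\cU$ defines an operator $\Psi:Y^*\to((Z^*)_\cU)_\cU$ with $\langle\Psi m,\Phi y\rangle=m(y)$. Take $\cV=\cU\times\cU$. As $Y$ is reflexive, the adjoint of $\Psi$ restricts to an operator $Z_\cV\to Y$, which is a left inverse of $\Phi$.
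\end{proof}

Let $(E_n)_n$ be a sequence of finite dimensional members of $\cC_\gamma$ which is dense among all such spaces in the Banach--Mazur distance, and let
\[X_\gamma=\Big(\bigoplus_nE_n\Big)_{\ell_2}\in\cC_\gamma.\]

\begin{proof}[Proof of Theorem \ref{ThmUniversal}]
Clearly (2) implies (1), and (3) applied to $X_\gamma$ implies (1).

Assume (1), and let $Y\in\cC_\gamma$ be separable. Let $U$ be given by Theorem \ref{ThmOperator}, and let $X\in\cC_\gamma$ be a separable space through which $U$ factors. Choose an increasing sequence of finite dimensional subspaces with dense union in $X$. By (1), they embed uniformly into quotients of $Z$. So $X$ embeds into an ultraproduct of quotients of $Z$, which is a quotient of $Z_\cU$. By the lifting property of $\ell_1$, $U$ factors through the preimage of $X$ in $Z_\cU$. Theorem \ref{ThmOperator}, applied to $Z_\cU$, now gives operators $\Phi:Y\to Z_\cV$ and $\Psi:Y^*\to(Z^*)_\cV$, for some ultrafilter $\cV$, with $\langle\Psi m,\Phi y\rangle=m(y)$. This proves (3).

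To get (2), take $Y=X_\gamma$ and restrict $\Phi$ to the summand $E_n$ and $\Psi$ to the summand $E_n^*$. Since $E_n$ is finite dimensional, these restrictions are represented by families of operators $J_i:E_n\to Z$ and $Q_i^*:E_n^*\to Z^*$, where $Q_i:Z\to E_n$. Along $\cV$, we have $\lim\|J_i\|\leq\|\Phi\|$, $\lim\|Q_i\|\leq\|\Psi\|$ and $Q_iJ_i\to\mathrm{Id}_{E_n}$. So $\mathrm{Id}_{E_n}$ factors through $Z$ with constant at most $2\|\Phi\|\|\Psi\|$. As this bound does not depend on $n$, (2) follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $Y$ be separable and superreflexive. After renorming, $Y\in\cC_\gamma$ for some $\gamma\in(\gamma_0,2)$. Put $X=Y\oplus_2X_\gamma$, so $X\in\cC_\gamma$. If $X$ is crudely finitely representable in a quotient of $Z$, then $Z$ satisfies (1) of Theorem \ref{ThmUniversal}. Apply (3) of that theorem to $X$.
\end{proof}

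\begin{proof}[Proof of Theorem \ref{ThmUAP}]
If $Z$ has the UAP, then each ultrapower of $Z$ has the bounded approximation property. Indeed, an ultraproduct of operators of norm at most $\lambda$ and rank at most $k(n)$ satisfies the same bounds. So every complemented subspace of an ultrapower of $Z$ has the approximation property.

Let $Y$ be a subspace of $\ell_4$ without the approximation property \cite{Davie}, and pick $\gamma\in(\gamma_0,2)$ with $Y\in\cC_\gamma$. By Theorem \ref{ThmUniversal}, the space $X_\gamma$, with an equivalent uniformly convex norm, satisfies (1). The operator $U$ given by Theorem \ref{ThmOperator} for $Y$ satisfies (2).
\end{proof}

\section{Concluding remarks and questions}\label{SecQuestions}

The ultrapower cannot be omitted from Theorem \ref{ThmOperator}. In the proof of Proposition \ref{PropFactor}, the functions in $X$ supported on $\Omega_n$ form a finite dimensional space, and $T^Y$ factors through the $\ell_2$-sum of these spaces. So $U$ always factors through a superreflexive space with the metric approximation property, even if $Y$ fails the approximation property.

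A recent preprint \cite{OpenAI} shows that a space with the approximation property has nontrivial type as soon as it and its dual both have finite cotype. Combined with Theorem \ref{ThmUAP}, it implies that if $Z$ has the UAP and contains the space in part (1) of that theorem, then $Z$ or $Z^*$ has no finite cotype. Our method does not decide whether the first alternative must hold, since Lemma \ref{LemWalsh} fails in $\ell_1$.

\begin{question}
Does every superreflexive space embed into a space of finite cotype with the UAP?
\end{question}

The spaces $X_\gamma$ are locally universal, and so they are far from the classical ones. It would be interesting to know whether the obstruction already appears in familiar spaces.

\begin{question}
Let $1<p<\infty$, $p\neq2$. Does the Schatten class $S_p$ embed into a superreflexive space with the UAP? Does every superreflexive Banach lattice?
\end{question}

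Finally, our proof of Theorem \ref{ThmUniversal} needs $\gamma$ to be close to $2$, because $\cC_\gamma$ has to contain the space $K$.

\begin{question}
Let $\gamma>\cl(\ell_2)$ be arbitrarily close to $\cl(\ell_2)$. Are the three conditions in Theorem \ref{ThmUniversal} still equivalent?
\end{question}

\end{document}
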